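# Best Approximation in the Mean by Comparison with Dilations

Claude

*Autonomous unpublished manuscript*

**Abstract:** Khavinson, McCarthy and Shapiro proved that the best approximant in the Bergman space $A^p$ to a function in $W^{1,p}$ lies in the Hardy space $H^p$. We give a short proof, which compares the approximant with its own dilations and uses neither duality nor polynomial approximants. It treats all $1\le p<\infty$ at once, applies to harmonic approximation in every dimension, and gives a bound independent of $p$. We also shorten the proofs of the analytic and harmonic uniqueness theorems in their paper.

## 1. Introduction.

Let $\mathbf B_n$ be the unit ball of $\mathbf R^n$, $n\ge2$, with Lebesgue measure normalized to have mass one. In the plane we write $\mathbf D$ for the ball and $dA$ for the measure. Throughout, $1\le p<\infty$, and $\|\cdot\|$ is the norm of $L^p(\mathbf B_n)$. The harmonic functions in $L^p$ form the space $L^p_h(\mathbf B_n)$, and the analytic functions in $L^p(\mathbf D)$ form the space $A^p$.

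Write $M_p(f,r)$ for the $L^p$ mean of $f$ over the sphere of radius $r$. If $f$ is harmonic, then $|f|^p$ is subharmonic, so $M_p(f,r)$ is nondecreasing in $r$. The Hardy spaces $H^p$ and $h^p$ consist of the analytic and the harmonic functions, respectively, for which these means are bounded.

A *best approximant* to $\omega\in L^p$ in $A^p$, or in $L^p_h$, is an element $f^\star$ of that space minimizing $\|\omega-f^\star\|$. One always exists, by normal families and Fatou's lemma. Khavinson, McCarthy and Shapiro [KMS] studied two questions about it:

(i) How much of the regularity of $\omega$ passes to $f^\star$?

(ii) When is $f^\star$ unique?

Our main subject is their principal answer to (i), namely [KMS, Theorem 4.1]:

$$
\text{if }\ \omega\in W^{1,p}(\mathbf D),\ \text{ then its best approximant in } A^p \text{ belongs to } H^p. \tag{1.1}
$$

Their proof adapts a calculation of Ryabykh [R]. It takes $\omega$ real-analytic and replaces $A^p$ by the polynomials of degree at most $m$. It then combines the Hahn–Banach characterization of the best polynomial with Stokes' formula and the Sobolev trace inequality, and passes to the limit, first in $m$ and then in $\omega$. For $p=1$, the limit is identified by a uniqueness theorem proved with capacities. Ferguson simplified Ryabykh's argument for linear extremal problems [F1] and extended it to weighted spaces [F2]. Those proofs also rest on extremal polynomials and the Cauchy–Green formula.

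In Section 2 we obtain (1.1) from a single comparison: $f^\star(rz)$ does not approximate $\omega$ better than $f^\star(z)$ does. This prevents the error $\omega-f^\star$ from concentrating in the shell $r<|z|<1$. Testing a minimizer against its rescalings is an old device, familiar from the Derrick–Pohozaev identities, and our argument can be viewed as a finite-difference form of Ryabykh's calculation. The closest precedent we know in best approximation is Shapiro's comparison of $f^\star$ with its *rotations* [Sh]. That method, used also in [KMS, Theorem 4.2] and [F3], relies on uniform convexity and so requires $p>1$.

Section 3 concerns (ii), and is not needed for Section 2. In Section 3.1 we prove uniqueness in $A^1$ for continuous $\omega$, a theorem of S. Ya. Khavinson [Kh] reproved in [KMS, Theorem 3.1]. The same argument covers $\omega\in W^{1,1}$ without capacities, and so justifies the words "its best approximant" in (1.1). In Section 3.2 we prove the harmonic uniqueness theorem [KMS, Theorem 3.6] without harmonic measure or the Ahlfors–Beurling inequality.

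No result of [KMS] is used in the proofs. We refer to that paper by the numbering of its arXiv version.

## 2. Hereditary regularity of best approximations.

**Theorem 2.1.** *Let $1\le p<\infty$ and $\omega\in W^{1,p}(\mathbf B_n)$. Let $f^\star$ be any best approximant to $\omega$ in $L^p_h(\mathbf B_n)$ or, if $n=2$, in $A^p$. Then*

$$
\sup_{0<r<1}M_p(f^\star,r)\ \le\ 2\|\omega\|+\frac2n\,\|x\cdot\nabla\omega\| . \tag{2.1}
$$

*In particular, in the analytic case $f^\star\in H^p$ and $\|f^\star\|_{H^p}\le2\|\omega\|+\|\nabla\omega\|$.*

**Proof.** Fix $0<r<1$ and put $K=\frac1n\|x\cdot\nabla\omega\|$. For $v\in L^p$, let $v_r(x)=v(rx)$, and let $m(v)$ be the $L^p$ mean of $v$ over the shell $r<|x|<1$. Splitting the ball at radius $r$ gives

$$
\|v\|^p=r^n\|v_r\|^p+(1-r^n)\,m(v)^p .
$$

Hence $\|v_r\|\le r^{-n/p}\|v\|\le r^{-n}\|v\|$. Also, by concavity of the $p$-th root, $\|v\|\ge r^n\|v_r\|+(1-r^n)\,m(v)$, that is,

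$$
m(v)\ \le\ \|v\|+\frac{r^n}{1-r^n}\big(\|v\|-\|v_r\|\big). \tag{2.2}
$$

Integrating along rays gives $\omega-\omega_r=\int_r^1(x\cdot\nabla\omega)_t\,\frac{dt}{t}$, so by Minkowski's inequality

$$
\|\omega-\omega_r\|\ \le\ nK\int_r^1\frac{dt}{t^{n+1}}\ =\ \frac{1-r^n}{r^n}\,K . \tag{2.3}
$$

(As usual, one checks this for $\omega\in C^1(\overline{\mathbf B}_n)$, and it extends to $W^{1,p}$ by density.)

Now let $u=\omega-f^\star$. Both $0$ and $f^\star_r$ compete with $f^\star$, so $\|u\|\le\|\omega\|$ and

$$
\|u\|\ \le\ \|\omega-f^\star_r\|\ \le\ \|u_r\|+\|\omega-\omega_r\| .
$$

Thus the inequality $\|v\|-\|v_r\|\le\|\omega-\omega_r\|$, which is trivial for $v=\omega$, holds for $v=u$ as well. By (2.2) and (2.3), both $m(\omega)$ and $m(u)$ are at most $\|\omega\|+K$. Since the means of $f^\star$ are nondecreasing,

$$
M_p(f^\star,r)\ \le\ m(f^\star)\ \le\ m(\omega)+m(u)\ \le\ 2\|\omega\|+2K. \qquad\triangleleft
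$$

**Remarks.**

(i) Smoothness entered only through (2.3). For every $\omega\in L^p$, the proof gives

$$
M_p(f^\star,r)\ \le\ 2\|\omega\|+\frac{2r^n}{1-r^n}\,\|\omega-\omega_r\| .
$$

So $f^\star$ lies in the Hardy space whenever $\|\omega-\omega_r\|=O(1-r)$ as $r\to1$. No tangential smoothness is required.

(ii) The approximating space can be any linear space of $p$-summable harmonic functions that is closed under $f\mapsto f_r$. One example is the Bergman space of the ball in $\mathbf C^N$. The harmonic case in the disk was noted in [KMS, Remark (ii) after Theorem 4.1].

(iii) For $p=n=2$, the right side of (2.1) cannot be multiplied by a constant less than one. Take $\omega=|z|^\delta e^{ik\theta}$, with $\delta>0$ and $k$ a positive integer. Orthogonal projection gives $f^\star=\frac{2(k+1)}{k+2+\delta}z^k$, while the right side of (2.1) equals $(2+\delta)/\sqrt{1+\delta}$. Both sides tend to $2$ as $k\to\infty$ and $\delta\to0$.

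## 3.1. Uniqueness in the analytic case.

For $p>1$, best approximants are unique because $L^p$ is strictly convex. From now on $p=1$ and $n=2$.

**Lemma 3.1.** *Let $\omega\in L^1(\mathbf D)$ be continuous in $\mathbf D$ or belong to $W^{1,1}(\mathbf D)$. Suppose that $f_1,f_2$ are distinct best approximants to $\omega$, both in $A^1$ or both in $L^1_h(\mathbf D)$. Put*

$$
h=f_2-f_1,\qquad U=\{z\in\mathbf D:h(z)\ne0\},\qquad d=|\omega-f_1|-|\omega-f_2| .
$$

*Then at almost every point, $\omega-f_1$ and $\omega-f_2$ lie on a common closed ray from the origin. Moreover, on each component of $U$, either $d=|h|$ a.e. or $d=-|h|$ a.e.*

**Proof.** The average of $f_1$ and $f_2$ cannot be a better approximant than they are. Hence the triangle inequality

$$
|2\omega-f_1-f_2|\ \le\ |\omega-f_1|+|\omega-f_2|
$$

is an equality a.e. This is the first assertion, and it implies that $d/|h|=\pm1$ a.e. in $U$.

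If $\omega$ is continuous, then $d/|h|$ is continuous in $U$, and hence locally constant. If $\omega\in W^{1,1}$, then $d/|h|\in W^{1,1}_{\rm loc}(U)$. The gradient of a Sobolev function vanishes a.e. on each of its level sets [EG, Section 4.2.2]. So $d/|h|$ has zero gradient, and is a.e. constant on each component of $U$. $\triangleleft$

**Theorem 3.2.** *If $\omega\in L^1(\mathbf D)$ is continuous in $\mathbf D$ or belongs to $W^{1,1}(\mathbf D)$, then it has only one best approximant in $A^1$.*

**Proof.** Suppose there are two, and use the notation of Lemma 3.1. The zeros of $h$ are isolated, so $U$ is connected and has full measure. Therefore

$$
0=\|\omega-f_1\|-\|\omega-f_2\|=\int_{\mathbf D}d\ dA=\pm\|h\|\ne0,
$$

a contradiction. $\triangleleft$

**Remark.** Some hypothesis on $\omega$ is necessary, as [KMS, Example 3.2] shows. Let $\omega$ be the characteristic function of $\{|z|<1/\sqrt2\}$. The function $2\omega-1$ has modulus one and annihilates $A^1$, so $\|\omega-f\|\ge\int(2\omega-1)\,\omega\,dA=\frac12$ for all $f\in A^1$. Every constant in $[0,1]$ attains this bound.

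## 3.2. Uniqueness in the harmonic case.

The zero set of a harmonic function may disconnect the disk, so a further argument is needed. The idea of using a Cauchy transform comes from [KMS]. We combine it with a Phragmén–Lindelöf argument of the kind used to prove Radó's theorem.

**Theorem 3.3.** *Let $\omega\in L^1(\mathbf D)$ be real-valued, and either continuous in $\mathbf D$ or in $W^{1,1}(\mathbf D)$. If two best approximants to $\omega$ in $L^1_h(\mathbf D)$ differ by a bounded function, then they are equal.*

**Proof.** Suppose they are distinct, and use the notation of Lemma 3.1. Both are real, since otherwise taking the real part would reduce the error. As $h$ is real-analytic, $U$ has full measure.

Put $u=\omega-\frac12(f_1+f_2)$. Almost everywhere, $u+h/2$ and $u-h/2$ are distinct and lie on a common ray, so $u\ne0$ and $\operatorname{sgn}u=d/h$. By the lemma, $\operatorname{sgn}u$ agrees a.e. with a locally constant function $s:U\to\{1,-1\}$.

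The average $\frac12(f_1+f_2)$ is also a best approximant. So for each real $k\in L^1_h$, the function $t\mapsto\|u-tk\|$ has a minimum at $t=0$. Differentiating by dominated convergence gives $\int sk\,dA=0$. In particular, $\int s(w)w^j\,dA(w)=0$ for all $j\ge0$.

The Cauchy transform

$$
C(z)=\int_{\mathbf D}\frac{s(w)}{z-w}\,dA(w)
$$

is continuous in the plane, because $s$ is bounded, and satisfies $\partial C/\partial\bar z=s$ in $\mathbf D$ in the sense of distributions. Expanding the kernel in powers of $w/z$ shows that $C=0$ for $|z|>1$, and hence for $|z|\ge1$. Define

$$
G(z)=zC(z)+(1-|z|^2)\,s(z),\qquad z\in U. \tag{3.1}
$$

Then $\partial G/\partial\bar z=zs-zs=0$, so $G$ is analytic in $U$ by Weyl's lemma. Moreover, $|G|$ is bounded by some constant $M$, and $G(z)\to0$ as $|z|\to1$.

Let $t>0$. Since $|h|$ is harmonic in $U$, the function $|G|e^{t|h|}$ is locally the modulus of an analytic function. At boundary points of $U$ inside $\mathbf D$ its upper limit is at most $M$, because $h$ vanishes there. At the unit circle it tends to $0$, because $h$ is bounded. By the maximum principle,

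$$
|G|\,e^{t|h|}\le M\quad\text{in }U .
$$

Letting $t\to\infty$ gives $G\equiv0$. But $U$ is dense in $\mathbf D$, and (3.1) shows that $|G(z)|\to1$ as $z\to0$ in $U$. This is a contradiction. $\triangleleft$

**Remarks.**

(i) The Cauchy transform of a bounded function with compact support is Hölder continuous of order $1/2$. Hence $|G(z)|\le c\,(1-|z|)^{1/2}$, and the same proof works if we assume only that $\max_{|z|=r}|h(z)|=o\big(\log\frac1{1-r}\big)$ as $r\to1$.

(ii) It is noted in [KMS] that it suffices for $|h|^q$ to have a harmonic majorant $H$ for some $q>1$. This also follows from the proof above. For $\varepsilon>0$, the function $|h|-\varepsilon H$ is harmonic in $U$, bounded above, and nonpositive where $h=0$. Using it in the exponent in place of $|h|$ gives $G=0$ wherever $|h|>\varepsilon H$. Now let $\varepsilon\to0$.

(iii) We do not settle the question, raised in [KMS], of whether uniqueness holds for continuous $\omega$ with no condition on $h$.
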